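\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hei}{\mathbb{H}}

\begin{document}

\title[A short proof of Chung's law on the Heisenberg group]{A short proof of Chung's law and the small deviation principle on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Heisenberg group, small ball problem, Anderson's inequality, Chung's law}

\subjclass[2020]{Primary 60F15; Secondary 60E15, 60J65}

\begin{abstract}
A hypoelliptic Brownian motion on the Heisenberg group is shown to be most likely to stay in a homogeneous ball when it starts at the center. This leads to a short proof of Chung's law of the iterated logarithm and the small deviation principle of Carfagnini and Gordina, together with their bounds on the constant.
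\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose $X_t$ is a continuous process in a metric space, and write $X^{\ast}_t$ for its largest distance from the starting point up to time $t$. For a process with Brownian scaling, the \emph{small ball problem} and \emph{Chung's law of the iterated logarithm} concern, respectively, the quantities
\[
\lim_{\varepsilon \to 0} -\varepsilon^2 \log \Prob\left( X^{\ast}_1 < \varepsilon \right)
\quad \text{and} \quad
\liminf_{t \to \infty} \sqrt{\frac{\log\log t}{t}}\, X^{\ast}_t .
\]
For a real Brownian motion they equal $\pi^2/8$ and $\pi/\sqrt{8}$, see \cite{Chung}. Analogues for L\'evy's area are due to R\'emillard \cite{Remillard}, and the Gaussian theory is surveyed in \cite{LiShao}.

Carfagnini and Gordina \cite{CG} treated the hypoelliptic Brownian motion $g_t$ on the Heisenberg group. Their result is that the two quantities equal $c^2$ and $c$ for a constant $c \in (0,\infty)$, which can be bounded in terms of Euclidean Dirichlet eigenvalues. They begin with Chung's law, relying on a zero-one law and on laws of the iterated logarithm for L\'evy's area, and pass from there to small deviations. A second proof of the small deviation principle was given for Carnot groups in \cite{CGCarnot} and extended to metric measure spaces in \cite{CGT}. It goes through Dirichlet forms, heat kernel estimates, irreducibility of the killed semigroup and the Krein--Rutman theorem. That approach also identifies $c^2$ as an eigenvalue, a question which is left open in \cite{CG} and is not considered here.

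The purpose of this note is to prove the theorems of \cite{CG} without any of these tools. For Gaussian processes there is a classical way to see that the small ball limit exists, namely Anderson's inequality followed by subadditivity, see \cite{deAcosta, KS, LiShao}. This way is set aside in \cite{CG} because $g_t$ is not Gaussian. Our main observation, Proposition~\ref{p.center}, is that the inequality it requires is true for $g_t$ nonetheless. Given the radial part of the planar motion, the area is Gaussian. A smaller radial part gives the area both less variance and more room, and a reflection shows that the radial part is smallest when the process starts at the center.

Chung's law then takes two applications of the Borel--Cantelli lemmas to a single series. We cut the path at exit times rather than at deterministic times. The contribution of the past is then bounded by a geometric sum, so that it needs no probabilistic estimate, and the upper and lower bounds match, so that no zero-one law is needed.

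Several ingredients are borrowed. The representation of the area is classical \cite[Chapter VI, Example 6.1]{IW}, and it is used in \cite{CG, CGHtype} to bound the constant; our computation of the bounds is theirs. The reflection is the mirror coupling \cite{LR}. For the Euclidean Brownian motion, an approach to Chung's law through exit times from balls is described in \cite[Section 1]{WY}. An inequality of Anderson type for Gaussian rough paths appears in \cite[Lemma 3.1]{Salkeld}; we do not use it.

Section~\ref{s.setting} fixes the setting and Section~\ref{s.results} states the theorems. The comparison inequality and its consequences are in Section~\ref{s.estimates}, and the proofs are completed in Section~\ref{s.proofs}.

\section{Hypoelliptic Brownian motion on the Heisenberg group}\label{s.setting}

\subsection{The group and its norm}
For $v, w \in \R^2$ let $\omega(v,w) := v_1w_2 - v_2w_1$, and let $\Vert v \Vert$ be the Euclidean norm. The Heisenberg group is $\Hei = \R^2 \times \R$ with the product and the homogeneous norm
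\[
(v,z)(w,u) := \left( v+w,\ z+u+\tfrac12 \omega(v,w) \right),
\qquad
\vert (v,z) \vert := \left( \Vert v \Vert^4 + z^2 \right)^{1/4}.
\]
We recall Cygan's argument \cite{Cygan} for the triangle inequality
\begin{equation}\label{e.triangle}
\vert hk \vert \leqslant \vert h \vert + \vert k \vert, \qquad h, k \in \Hei.
\end{equation}
If $h = (v,z)$ and $k = (w,u)$, then $\vert hk \vert^2$ is the modulus of the complex number
\[
\left( \Vert v \Vert^2 + iz \right) + \left( \Vert w \Vert^2 + iu \right) + \left( 2\langle v,w \rangle + \tfrac{i}{2}\omega(v,w) \right).
\]
Since $\langle v,w \rangle^2 + \omega(v,w)^2 = \Vert v \Vert^2 \Vert w \Vert^2$, the three terms have moduli at most $\vert h \vert^2$, $\vert k \vert^2$ and $2 \vert h \vert \vert k \vert$.

\subsection{The process}
Let $B_t$ be a standard planar Brownian motion starting at $0$, and let $\mathcal{F}_t$ be its usual filtration.

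\begin{definition}
The \emph{hypoelliptic Brownian motion} on $\Hei$ is
\[
g_t := \left( B_t,\ \frac12 \int_0^t \omega(B_s, dB_s) \right).
\]
\end{definition}

\begin{notation}
We write $g^{\ast}_t := \max_{0 \leqslant s \leqslant t} \vert g_s \vert$, and likewise for processes in $\R^n$ with the Euclidean norm. We also set
\[
p(t) := \Prob\left( g^{\ast}_t < 1 \right).
\]
\end{notation}

Brownian scaling gives
\begin{equation}\label{e.scaling}
\Prob\left( g^{\ast}_t < a \right) = p\left( t/a^2 \right), \qquad a > 0.
\end{equation}
If $T$ is a finite stopping time, then by the group law $g_T^{-1}g_{T+s}$ is built from $B_{T+s} - B_T$ exactly as $g_s$ is built from $B_s$. Hence
\begin{equation}\label{e.markov}
\left( g_T^{-1} g_{T+s} \right)_{s \geqslant 0} \text{ is a copy of } g \text{ independent of } \mathcal{F}_T .
\end{equation}

The next lemma is the classical description of the area given the radial part, written for an arbitrary starting point. Let $b$ be a standard real Brownian motion. For $z \in \R$ and a deterministic continuous function $r: [0,t] \to [0,\infty)$ define
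\[
F_t(r,z) := \Prob\left( r_s^4 + \Big( z + \frac12 \int_0^s r_u \, db_u \Big)^2 < 1 \text{ for all } s \in [0,t] \right).
\]

\begin{lemma}\label{l.radial}
Let $h = (v,z) \in \Hei$ and $R_s := \Vert v + B_s \Vert$. Then
\[
\Prob\Big( \max_{0 \leqslant s \leqslant t} \vert h g_s \vert < 1 \Big) = \E\, F_t(R,z).
\]
\end{lemma}

\begin{proof}
Put $X := v + B$. By L\'evy's characterization,
\[
\beta_s := \int_0^s \frac{\langle X_u, dX_u \rangle}{R_u}
\quad \text{and} \quad
b_s := \int_0^s \frac{\omega(X_u, dX_u)}{R_u}
\]
are independent Brownian motions. The process $Q := R^2$ solves the squared Bessel equation $dQ = 2\sqrt{Q}\, d\beta + 2\, ds$, which has a unique strong solution \cite[Chapter XI, Section 1]{RY}. Thus $R$ is a function of $\beta$, and so it is independent of $b$. By the group law,
\[
h g_s = \left( X_s,\ z + \frac12 \int_0^s \omega(X_u, dX_u) \right) = \left( X_s,\ z + \frac12 \int_0^s R_u \, db_u \right),
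\]
and it remains to condition on $R$.
\end{proof}

\section{Main results}\label{s.results}

Set $\phi(t) := \sqrt{(\log\log t)/t}$, and let $\lambda_1^{(n)} > 0$ be the first Dirichlet eigenvalue of $-\frac12\Delta$ in the unit ball of $\R^n$. The following three theorems are the results of \cite{CG}.

\begin{theorem}[Chung's law of the iterated logarithm]\label{t.chung}
There is a constant $c \in (0,\infty)$ such that
\[
\liminf_{t \to \infty} \phi(t)\, g^{\ast}_t = c \quad \text{a.s.}
\]
\end{theorem}

\begin{theorem}[Small deviation principle]\label{t.small}
With the same constant $c$,
\[
\lim_{\varepsilon \to 0} -\varepsilon^2 \log \Prob\left( g^{\ast}_1 < \varepsilon \right) = c^2 .
\]
\end{theorem}

\begin{theorem}[Bounds on the constant]\label{t.bounds}
We have
\[
\lambda_1^{(2)} \leqslant c^2 \leqslant \inf_{0<x<1} f(x),
\qquad \text{where } f(x) := \frac{\lambda_1^{(2)}}{\sqrt{1-x}} + \frac{\lambda_1^{(1)}\sqrt{1-x}}{4x}.
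\]
\end{theorem}

\begin{remark}
The derivative of $f$ has the sign of $4\lambda_1^{(2)}x^2 - \lambda_1^{(1)}(1-x)(2-x)$. The infimum is therefore attained at the only root of this quadratic in $(0,1)$, which is the point called $x^{\ast}$ in \cite{CG}.
\end{remark}

\section{Preliminary estimates}\label{s.estimates}

We quote two classical facts. The first is \emph{Anderson's inequality} \cite{Anderson}, \cite[Theorem 2.8.10]{Bogachev}: if $Y$ is a continuous centered Gaussian process on $[0,t]$, and $K \subset C[0,t]$ is open and convex with $K = -K$, then
\begin{equation}\label{e.anderson}
\Prob\left( Y + y \in K \right) \leqslant \Prob\left( Y \in K \right) \quad \text{for all } y \in C[0,t].
\end{equation}
The second is that a standard Brownian motion $W$ in $\R^n$ satisfies
\begin{equation}\label{e.euclid}
\lim_{t \to \infty} -\frac1t \log \Prob\left( W^{\ast}_t < a \right) = \frac{\lambda_1^{(n)}}{a^2}, \qquad a > 0,
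\end{equation}
see \cite[Chapter VI, Lemma 8.1]{IW}.

\begin{lemma}\label{l.monotone}
If $0 \leqslant r \leqslant \rho$ are continuous functions on $[0,t]$, then $F_t(\rho,z) \leqslant F_t(r,0)$ for every $z \in \R$.
\end{lemma}

\begin{proof}
Take independent real Brownian motions $b$ and $b'$, and put
\[
Y_s := \frac12 \int_0^s r_u \, db_u, \qquad Y'_s := \frac12 \int_0^s \sqrt{\rho_u^2 - r_u^2}\; db'_u .
\]
The centered Gaussian processes $Y + Y'$ and $\frac12 \int_0^{\cdot} \rho_u \, db_u$ have the same covariance, and hence the same law. The set
\[
K := \left\{ y \in C[0,t] : r_s^4 + y_s^2 < 1 \text{ for all } s \in [0,t] \right\}
\]
is open, convex and symmetric. Using first $r \leqslant \rho$, and then \eqref{e.anderson} conditionally on $Y'$, we get
\[
F_t(\rho,z) \leqslant \Prob\left( z + Y + Y' \in K \right) \leqslant \Prob\left( Y \in K \right) = F_t(r,0). \qedhere
\]
\end{proof}

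\begin{proposition}[The center is the best starting point]\label{p.center}
For all $h \in \Hei$ and $t > 0$,
\[
\Prob\Big( \max_{0 \leqslant s \leqslant t} \vert h g_s \vert < 1 \Big) \leqslant p(t).
\]
\end{proposition}

\begin{proof}
Write $h = (v,z)$ and $X := v + B$. We construct a planar Brownian motion $\widetilde{X}$ starting at $0$ with $\Vert \widetilde{X}_s \Vert \leqslant \Vert X_s \Vert$ for all $s$. If $v = 0$, take $\widetilde{X} = X$. Otherwise let $L$ be the line of points equidistant from $0$ and $v$. Let $\widetilde{X}$ be the mirror image of $X$ in $L$ until $X$ hits $L$, and let $\widetilde{X} = X$ afterwards. By the reflection principle, $\widetilde{X}$ is a Brownian motion starting at $0$. Before it hits $L$, the path $X$ is closer to $v$ than to $0$, so that $\Vert \widetilde{X}_s \Vert = \Vert X_s - v \Vert \leqslant \Vert X_s \Vert$, as required.

Lemmas~\ref{l.radial} and~\ref{l.monotone} now give
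\[
\Prob\Big( \max_{0 \leqslant s \leqslant t} \vert h g_s \vert < 1 \Big) = \E\, F_t\big( \Vert X \Vert, z \big) \leqslant \E\, F_t\big( \Vert \widetilde{X} \Vert, 0 \big) = p(t). \qedhere
\]
\end{proof}

\begin{proposition}\label{p.rate}
Let $\lambda := \sup_{s>0} \left( -\frac1s \log p(s) \right)$. Then
\[
\lim_{t \to \infty} -\frac1t \log p(t) = \lambda
\qquad \text{and} \qquad
\lambda_1^{(2)} \leqslant \lambda \leqslant \inf_{0<x<1} f(x).
\]
In particular, $0 < \lambda < \infty$.
\end{proposition}

\begin{proof}
Conditioning on $\mathcal{F}_s$, and using \eqref{e.markov} and Proposition~\ref{p.center} with $h = g_s$, we obtain
\[
p(s+t) \leqslant p(s)\, p(t).
\]
As $p$ is nonincreasing, it follows that $p(t) \leqslant p(s)^{\lfloor t/s \rfloor}$ for $t \geqslant s$. Therefore $\liminf_{t \to \infty} -\frac1t \log p(t) \geqslant -\frac1s \log p(s)$ for every $s > 0$, so the limit exists and equals $\lambda$.

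The lower bound on $\lambda$ comes from $p(t) \leqslant \Prob( B^{\ast}_t < 1 )$ and \eqref{e.euclid}. For the upper bound fix $x \in (0,1)$ and put $a := (1-x)^{1/4}$. On the event $\{ B^{\ast}_t < a \}$, Lemma~\ref{l.monotone} applies with $r = \Vert B \Vert$ and the constant function $\rho = a$. Hence
\[
p(t) = \E\, F_t\big( \Vert B \Vert, 0 \big) \geqslant \Prob\left( B^{\ast}_t < a \right) F_t(a,0) = \Prob\left( B^{\ast}_t < a \right) \Prob\left( b^{\ast}_t < 2\sqrt{x}/a \right),
\]
and \eqref{e.euclid} yields $\lambda \leqslant \lambda_1^{(2)}/a^2 + \lambda_1^{(1)} a^2/(4x) = f(x)$.
\end{proof}

\section{Proof of the main results}\label{s.proofs}

We show that all three theorems hold with $c := \sqrt{\lambda}$.

\subsection{Chung's law of the iterated logarithm for $g_t$}

\begin{proof}[Proof of Theorem~\ref{t.chung}]
Fix $q > 1$ and $\alpha > 0$, and set $t_n := \alpha q^{2n} \log n$ for $n \geqslant 2$. Since $\log\log t_n \sim \log n$,
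\begin{equation}\label{e.phi}
\lim_{n \to \infty} q^n \phi(t_n) = \frac{1}{\sqrt{\alpha}}.
\end{equation}
By \eqref{e.scaling} and Proposition~\ref{p.rate},
\begin{equation}\label{e.series}
\Prob\left( g^{\ast}_{t_n} < q^n \right) = p(\alpha \log n) = n^{-\alpha\lambda + o(1)}.
\end{equation}

\emph{Lower bound.} Let $\alpha > 1/\lambda$. The probabilities in \eqref{e.series} are summable, so almost surely $g^{\ast}_{t_n} \geqslant q^n$ for all large $n$. The function $\phi$ is eventually decreasing, and thus $\phi(t) g^{\ast}_t \geqslant q^n \phi(t_{n+1})$ for $t \in [t_n, t_{n+1}]$ and large $n$. By \eqref{e.phi},
\[
\liminf_{t \to \infty} \phi(t)\, g^{\ast}_t \geqslant \frac{1}{q\sqrt{\alpha}} \quad \text{a.s.}
\]
Letting $q \downarrow 1$ and $\alpha \downarrow 1/\lambda$ along sequences gives the lower bound $\sqrt{\lambda}$.

\emph{Upper bound.} Let $\alpha < 1/\lambda$. Define stopping times by $T_0 := 0$ and
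\[
T_n := \inf\left\{ t \geqslant T_{n-1} : \big\vert g_{T_{n-1}}^{-1} g_t \big\vert = q^n \right\}.
\]
By \eqref{e.markov} and induction, the differences $T_n - T_{n-1}$ are independent and satisfy
\[
\Prob\left( T_n - T_{n-1} > t \right) = \Prob\left( g^{\ast}_t < q^n \right);
\]
each is finite a.s.\ because $p(t) \to 0$ as $t \to \infty$. The probabilities in \eqref{e.series} now have an infinite sum. By the second Borel--Cantelli lemma, almost surely $T_n - T_{n-1} > t_n$ for infinitely many $n$. For these $n$ the triangle inequality \eqref{e.triangle} gives
\[
g^{\ast}_{t_n} \leqslant g^{\ast}_{T_n} \leqslant q + q^2 + \dots + q^n \leqslant \frac{q}{q-1}\, q^n .
\]
By \eqref{e.phi},
\[
\liminf_{t \to \infty} \phi(t)\, g^{\ast}_t \leqslant \frac{q}{(q-1)\sqrt{\alpha}} \quad \text{a.s.}
\]
Letting $q \uparrow \infty$ and $\alpha \uparrow 1/\lambda$ along sequences gives the upper bound $\sqrt{\lambda}$.
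\end{proof}

\subsection{Small deviations for $g_t$}

\begin{proof}[Proof of Theorems~\ref{t.small} and~\ref{t.bounds}]
By \eqref{e.scaling}, $\Prob( g^{\ast}_1 < \varepsilon ) = p(\varepsilon^{-2})$. Since $c^2 = \lambda$, the two theorems are the two assertions of Proposition~\ref{p.rate}.
\end{proof}

\begin{remark}
Because $\lambda$ is a supremum, the proof also gives the non-asymptotic estimate $\Prob( g^{\ast}_T < \varepsilon ) \geqslant \exp( -c^2 T/\varepsilon^2 )$ for all $T, \varepsilon > 0$.
\end{remark}

\end{document}
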